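# A sharp well-posedness criterion for linear-quadratic mean field games in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilli and Ricciardi proved global well-posedness of linear-quadratic mean field games with common noise in a Hilbert space, and of their master equations, under any one of three hypotheses. In the non-self-adjoint case they require a group generator and a coercive terminal cost. We remove both requirements and replace the three hypotheses by a single condition. We then prove that this condition is necessary and sufficient for well-posedness under every drift. Under the same condition, closed-loop $N$-player Nash equilibria exist for large $N$, and their values converge at rate $1/N$.

## 1. Setting and results

### 1.1 The model

Let $H\neq\{0\}$ be a separable real Hilbert space, and let $A$ generate a $C_0$-semigroup on $H$. Given the population mean $Y$, a player uses a Hilbert-space-valued control $\alpha$ to steer
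$$dX=(AX+CX+B\alpha+B_0Y)\,dt+\sigma\,dW+\sigma_0\,dW^0 .$$
She minimises $\mathbb E[\int_{t_0}^TL\,dt+g(X_T,Y_T)]$, where
$$L=\tfrac12|R^{1/2}(\alpha+L_1x+L_2y+\theta)|^2+F(t,x,y),$$
$$F=\tfrac12\langle Qx,x\rangle+\langle Sy+\eta,x\rangle+F_0(t,y),\qquad g=\tfrac12\langle Q_Tx,x\rangle+\langle S_Ty+\eta_T,x\rangle+g_0(y).$$

The standing assumptions are as follows.

- $W,W^0$ are independent cylindrical Wiener processes, and $\sigma,\sigma_0$ are continuous in Hilbert–Schmidt norm.
- $F_0,g_0$ are polynomials of degree at most two in $y$.
- $R,Q,Q_T$ are self-adjoint, $R$ is uniformly positive, and $Q,Q_T\ge0$.
- $C:[0,T]\to\mathcal L(H)$ is bounded and strongly measurable. The coefficients other than $A$ and $C$ are bounded and norm-continuous in time.

For $C=0$ this is the model of [GR], with the square in $\alpha$ completed. We use $C$ to vary the drift.

The initial state $X_{t_0}$ is square integrable and independent of the noises. The filtration $(\mathcal F_t)$ is generated by $X_{t_0}$ and the increments of both noises after $t_0$. The filtration $(\mathcal F_t^0)$ is generated by the increments of $W^0$. Controls are square integrable and $(\mathcal F_t)$-progressive. An **equilibrium** is a pair $(\alpha,Y)$ such that $\alpha$ is optimal given $Y$, and $Y_t=\mathbb E[X_t\mid\mathcal F^0_t]$ for all $t$. No feedback form is assumed.

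Put
$$\mathcal B=BR^{-1}B^*,\quad E=C-BL_1,\quad D=B_0-BL_2,\quad J=Q+S,\quad G=Q_T+S_T,$$
and
$$\begin{aligned}
\hat\alpha(x,y,p)&=-R^{-1}B^*p-L_1x-L_2y-\theta,\\
\mathfrak b(x,y,p)&=Ex+Dy-\mathcal Bp-B\theta,\\
\mathfrak h(x,y,p)&=F+\langle Ex+Dy-B\theta,p\rangle-\tfrac12\langle\mathcal Bp,p\rangle .
\end{aligned}$$
Then
$$L+\langle Cx+B\alpha+B_0y,p\rangle=\mathfrak h+\tfrac12|R^{1/2}(\alpha-\hat\alpha)|^2.\tag{1}$$

For $\varepsilon\in[0,1]$, let $y_\varepsilon=y+\varepsilon(x-y)$ and
$$\Sigma_\varepsilon=\begin{pmatrix}\sigma\sigma^*+\sigma_0\sigma_0^*&\sigma_0\sigma_0^*\\ \sigma_0\sigma_0^*&\varepsilon\sigma\sigma^*+\sigma_0\sigma_0^*\end{pmatrix}.$$
For a continuous polynomial $V$ of degree at most two in $z=(x,y)\in H^2$, define
$$\mathcal R_\varepsilon(t,V)(z)=\tfrac12\operatorname{tr}(\Sigma_\varepsilon\nabla^2V)+\mathfrak h(x,y,V_x(z))+\big\langle\mathfrak b(y,y_\varepsilon,V_x(y,y_\varepsilon)),V_y(z)\big\rangle .$$
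With $\mathbf A=A\oplus A$, consider
$$V(t,z)=g(e^{(T-t)\mathbf A}z)+\int_t^T\mathcal R_\varepsilon(s,V(s))(e^{(s-t)\mathbf A}z)\,ds.\tag{2}$$
A *solution* is a family of such polynomials with bounded, strongly continuous coefficients. We write $\|V(t)\|$ for the sum of the norms of the coefficients.

For $\varepsilon=0$, (2) is the **master equation**. It says that $U(t,x,m)=V(t,x,\bar m)$ is an LQM mild solution in the sense of [GR, Definition 4.4].

For $\varepsilon=1/(N-1)$, (2) is the **Nash equation** of the $N$-player game. In that game each player has her own noise $W^i$, and $Y$ is replaced by the average state of the other players.

### 1.2 Known results

Define
$$m_t(u,v)=\langle J(t)u,u\rangle-\langle D(t)u,v\rangle+\langle\mathcal B(t)v,v\rangle .$$
The best result I know for this model is [GR, Theorems 6.1, 6.2, 7.1, 8.1, 8.2], which extends [FGG]. It gives existence, uniqueness and verification for the mean field game system and the master equation in three cases:

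- **(2-a)** $D$ is a constant multiple of $I$, and $J(t),G$ are self-adjoint and nonnegative.
- **(2-b)** $A$ generates a group, $G$ is coercive, and $m_t(u,v)\ge2\beta\langle u,v\rangle$ for one constant $\beta$ and all $t,u,v$.
- **(2-c)** $J\equiv0$ and $G=0$.

The group assumption excludes heat and delay equations. Convergence of the Nash system is left to future work in [GR].

Liu and Firoozi treat tracking costs with state-dependent noise, on small horizons [LF1] and, with common noise, also on arbitrary horizons [LF2]. A graphon model is studied in [WX]. Those extensions of the model are not considered here.

In finite dimension, sufficient conditions for non-symmetric Riccati equations appear in [FJS, BSYY, BLY]. Huang and Zhou [HZ] show that asymptotic solvability of the $N$-player games is equivalent to solvability of such an equation. I know of no earlier converse like those below, even in finite dimension.

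### 1.3 New results

Let
$$t_-=\sup\{t\in[0,T]:\mathcal B=0\text{ on }[0,t)\}.$$
Let $t_+=T$ if $G\ne0$, and otherwise let $t_+=\inf\{t\in[0,T]:J=0\text{ on }(t,T]\}$. Except in degenerate cases, $t_-=0$ and $t_+=T$.

**Condition (M).** Either $t_+\le t_-$, or both of the following hold:
$$\langle Gu,u\rangle\ge0\quad\text{for all }u,\qquad\qquad m_t(u,v)\ge0\quad\text{whenever }u\perp v,\ t_-<t<t_+ .$$

The condition does not involve $A$ or $C$. Each of (2-a), (2-b) and (2-c) implies it.

**Theorem 1 (characterisation).** Fix $A$, $T$ and all data except $C$. The following are equivalent.

- (a) Condition (M) holds.
- (b) For every $C$, the master equation has a solution on $[0,T]$.
- (c) For every $C$, every $t_0\in[0,T)$ and every initial state, there is exactly one equilibrium.
- (d) For every $C$, the Nash equation has solutions on $[0,T]$ for all large $N$, bounded uniformly in $N$.

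If (M) fails, then (b)–(d) all fail for one $C$ with $\operatorname{rank}C(t)\le2$. For this $C$ and some $t_0$, every initial state has either no equilibrium or infinitely many. If $\mathcal B(0)\neq0$, one can take $t_0=0$.

**Theorem 2 (consequences of (M)).** Assume (M), and let $A,C$ be arbitrary. The constants $c,N_0$ below depend only on $T$, $\sup_{t\le T}\|e^{tA}\|$ and bounds for the coefficients.

1. The master equation has a unique solution $V^0$, and $\sup_t\|V^0(t)\|\le c$.
2. The unique equilibrium has $\alpha=\hat\alpha(X,Y,V^0_x(t,X,Y))$, and the player's value function is $V^0(t,x,Y_t)$. The mean field game system has a unique LQM mild solution in the sense of [GR, Definition 4.3], and this solution satisfies $u(t,x)=V^0(t,x,Y_t)$.
3. For $N\ge N_0$ and $\varepsilon=1/(N-1)$, the Nash equation has a unique solution $V^\varepsilon$, and
$$\sup_t\|V^\varepsilon(t)-V^0(t)\|\le c/N.$$
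The feedbacks $\hat\alpha(x,y,V^\varepsilon_x(t,x,y))$ form a closed-loop Nash equilibrium with values $V^\varepsilon$.
4. Take i.i.d. initial states. Let $X^{i,N}$ be the Nash trajectories, and let $X^i$ be the mean field trajectories with the same initial states and noises. Then
$$\mathbb E\sup_t|X^{i,N}_t-X^i_t|^2\le c\,(1+\mathbb E|X^i_{t_0}|^2)/N .$$

For constant data, the counterexamples can be taken autonomous.

**Theorem 3 (constant coefficients).** Suppose $\dim H\ge2$, the data do not depend on time, and (M) fails. For every generator $A$ and every $T>0$, the properties in (b)–(d) fail for a constant $C=\Lambda-\kappa I$ with $\kappa>0$ and $\operatorname{rank}\Lambda\le4$.

Consequently, for $\dim H\ge2$ and any fixed $T$, the constant-coefficient model of [GR] is well posed for every generator (equivalently, for every bounded generator) **if and only if** one of the following holds:

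- $\mathcal B=0$;
- $J=G=0$;
- $\langle Gu,u\rangle\ge0$ for all $u$, and $m(u,v)\ge0$ for all $u\perp v$.

Necessity refers to all drifts. For one particular drift, a game may be well posed without (M), for instance on a short horizon.

**Example.** Take $L=\frac12|\alpha|^2+\frac12|x-\mathcal Ky|^2$, $g=0$, $B_0=0$ and a constant $B\ne0$. If $\mathcal K$ is not self-adjoint, none of the cases of [GR] applies. By Theorems 2 and 3, this game is well posed for all generators exactly when $\langle\mathcal Ku,u\rangle\le|u|^2$ for all $u$.

The sufficiency proof uses the pairing of state and costate, as in [PW, FJS, GR]. Where [GR] inverts the state flow, we use the pairing to bound the control energy. Treating $1/N$ as a regular perturbation follows [HZ]. The converses, in Sections 5 and 6, are the main new constructions.

## 2. Mild calculus

All equations are understood in the mild sense. On $[a,b]$, with $\mathbb E_t$ denoting conditional expectation, we consider
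$$\begin{aligned}
X_t&=e^{(t-a)A}X_a+\int_a^te^{(t-s)A}f_s\,ds+\int_a^te^{(t-s)A}\Xi_s\,dW_s,\\
p_t&=\mathbb E_t\Big[e^{(b-t)A^*}p_b+\int_t^be^{(s-t)A^*}h_s\,ds\Big],\\
K(t)&=e^{(b-t)A^*}K(b)e^{(b-t)A}+\int_t^be^{(s-t)A^*}\Phi(s)e^{(s-t)A}\,ds,\\
V(t,z)&=V(b,e^{(b-t)A}z)+\int_t^b\mathcal R(s,e^{(s-t)A}z)\,ds .
\end{aligned}$$
We call $f,h,\Phi,\mathcal R$ the *sources* of $X,p,K,V$. The processes $f,h$ are progressive, and they and the end data $X_a,p_b$ are square integrable. The operator $\Phi$, the Hilbert–Schmidt operator $\Xi$ and the coefficients of the quadratic polynomials $V,\mathcal R$ are deterministic, bounded and strongly measurable.

**Lemma 4.**

1. If $\Xi=0$, then $\mathbb E\langle X_b,p_b\rangle-\mathbb E\langle X_a,p_a\rangle=\mathbb E\int_a^b(\langle f,p\rangle-\langle X,h\rangle)\,ds$.
2. $KX$ solves the backward equation with source $\Phi X-Kf$. Written as a mild backward stochastic equation, it has martingale integrand $K\Xi$.
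3. $\mathbb E_aV(b,X_b)=V(a,X_a)+\mathbb E_a\int_a^b\big(\langle f,\nabla V\rangle+\frac12\operatorname{tr}(\Xi\Xi^*\nabla^2V)-\mathcal R\big)(s,X_s)\,ds$.

*Proof.* For bounded $A$ these are the product rule and Itô's formula. In general, replace $A$ by its Yosida approximants $A_n$, keeping the sources and end data fixed. The semigroups $e^{tA_n}$ and $e^{tA_n^*}$ are uniformly bounded and converge strongly on $[0,T]$. So the approximating processes converge boundedly in $L^2(\Omega)$ at each time, and the approximating operators converge boundedly and strongly. Dominated convergence gives the identities. For the trace term we use that $\Xi\Xi^*$ is trace class. ∎

## 3. The Riccati equation

The central equation is
$$-K'=KA+A^*K+K(E+D)+E^*K-K\mathcal BK+J,\qquad K(T)=G.\tag{3}$$
Bounded solutions are unique by Gronwall's lemma. A contraction argument gives a strongly continuous local solution, on an interval whose length depends only on bounds for the coefficients and the terminal value.

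The associated linear system is
$$x'=Ax+(E+D)x-\mathcal Bp,\qquad -p'=A^*p+E^*p+Jx.\tag{4}$$
By Lemma 4(1), its deterministic solutions satisfy
$$\tfrac{d}{dt}\langle x,p\rangle=-m_t(x,p).\tag{5}$$

**Lemma 5.** Suppose (3) has a solution on $[t_0,T]$. Then (4), with $x(t_0)=\xi$ and $p(T)=Gx(T)$, has exactly one solution, even among square-integrable adapted processes. It satisfies $p=Kx$.

*Proof.* For existence, solve $x'=(A+E+D-\mathcal BK)x$ and apply Lemma 4(2) to $p=Kx$. For any solution, Lemma 4(2) shows that $p-Kx$ has terminal value $0$ and source $(E^*-K\mathcal B)(p-Kx)$. Gronwall's lemma gives $p=Kx$, and this determines $x$. ∎

**Proposition 6.** Under (M), equation (3) has a solution on $[0,T]$ with $\sup_t\|K(t)\|\le c$.

*Proof.* If $t_+<T$, then $K=0$ solves (3) on $[t_+,T]$. Thus $K(t_+)=G$ in every case. On $[0,t_-]$ the equation is linear. It therefore suffices to assume $t_-<t_+$ and to bound $K(t)$ a priori for $t\in[t_-,t_+]$.

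*Step 1: two algebraic inequalities.* Let $k=\sup_s(\|D\|+2\|\mathcal B\|+2\|J\|)$. For $s\in(t_-,t_+)$ and all $u,v$, we claim that
$$m_s(u,v)\ge-k|\langle u,v\rangle|.\tag{6}$$
Suppose $|u|\ge|v|$ and $u\neq0$, and let $\tilde v$ be the projection of $v$ onto $u^\perp$. Then $m_s(u,\tilde v)\ge0$ and $|v-\tilde v|=|\langle u,v\rangle|/|u|$. Also
$$|m_s(u,v)-m_s(u,\tilde v)|\le(\|D\||u|+2\|\mathcal B\||v|)\,|v-\tilde v|\le k|\langle u,v\rangle| .$$
If $|v|>|u|$, project $u$ onto $v^\perp$ instead. This proves (6).

We have the identity $\langle\mathcal Bv,v\rangle=2m_s(u,v)-m_s(2u,v)+2\langle Ju,u\rangle$. Applying (6) to $(2u,v)$ gives
$$\langle\mathcal Bv,v\rangle\le2m_s(u,v)+2k|\langle u,v\rangle|+k|u|^2.\tag{7}$$

*Step 2: the energy estimate.* Suppose $K$ exists on $[t,T]$. Take the solution from Lemma 5 with $x(t)=\xi$, and put $\varphi=\langle x,p\rangle$. By (5) and (6), $\varphi'\le k|\varphi|$ on $(t,t_+)$. If $\varphi$ were negative at some time, it would stay negative up to $t_+$. But $\varphi(t_+)=\langle Gx(t_+),x(t_+)\rangle\ge0$. Hence
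$$0\le\varphi(s)\le e^{kT}\varphi(t)\qquad(t\le s\le t_+).$$
Moreover $\int_t^sm_r(x,p)\,dr=\varphi(t)-\varphi(s)\le\varphi(t)$. Integrating (7) therefore yields
$$\int_t^s\langle\mathcal Bp,p\rangle\,dr\le c\,\varphi(t)+k\int_t^s|x|^2dr .$$
Since $\mathcal B$ is self-adjoint and nonnegative, $|\mathcal Bp|^2\le\|\mathcal B\|\langle\mathcal Bp,p\rangle$. The forward equation and Gronwall's lemma now give
$$\sup_{[t,t_+]}|x|^2\le c(|\xi|^2+\varphi(t)).$$
The backward equation gives $|p(t)|\le c\sup_{[t,t_+]}|x|$. Thus $|p(t)|^2\le c(|\xi|^2+|\xi||p(t)|)$, and so $|K(t)\xi|=|p(t)|\le c|\xi|$. ∎

The triple $(0,Q,Q_T)$, in place of $(D,J,G)$, always satisfies (M). Let $P$ be the corresponding solution of (3). It is self-adjoint by uniqueness.

## 4. Proof of Theorem 2

### The master equation

Write
$$V=\tfrac12\langle\tilde Px,x\rangle+\langle\Upsilon y+\psi,x\rangle+\mu(t,y)$$
and compare coefficients in (2) with $\varepsilon=0$. The terms quadratic in $x$ give $\tilde P=P$. The source of $\Upsilon$ is
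$$S+E^*\Upsilon+PD-P\mathcal B\Upsilon+\Upsilon\big(E+D-\mathcal B(P+\Upsilon)\big).$$
Adding the source of $P$ shows that the equation for $\Upsilon$ is equivalent to (3) for $K=P+\Upsilon$. Next,
$$-\psi'=A^*\psi+(E^*-K\mathcal B)\psi-KB\theta+\eta,\qquad\psi(T)=\eta_T .$$
The remaining terms form a linear inhomogeneous equation for the polynomial $\mu$, with bounded coefficients. These linear equations are uniquely and globally solvable.

So, with or without (M), *the master equation is solvable if and only if (3) is*, and its solution is then unique. Proposition 6 and Gronwall's lemma give part 1.

### Equilibria

Fix $Y$ and $\alpha$. Let $p$ solve the linear backward equation with source $C^*p+L_x$ and terminal value $g_x$. It exists uniquely by contraction. By Lemma 4(1), the derivative of the cost in the direction $\delta\alpha$ is $\mathbb E\int\langle L_\alpha+B^*p,\delta\alpha\rangle dt$. The cost is convex in $\alpha$, so $\alpha$ is optimal exactly when $\alpha=\hat\alpha(X,Y,p)$.

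Hence, with or without (M), equilibria correspond to solutions of
$$\begin{cases}dX=(AX+\mathfrak b(X,Y,p))\,dt+\sigma\, dW+\sigma_0\,dW^0,\qquad Y_t=\mathbb E[X_t\mid\mathcal F_t^0],\\ p\text{ has source }E^*p+QX+SY+\eta,\qquad p_T=Q_TX_T+S_TY_T+\eta_T .\end{cases}\tag{8}$$

*Existence.* Solve
$$\begin{aligned}dY&=(AY+\mathfrak b(Y,Y,KY+\psi))\,dt+\sigma_0\,dW^0,&Y_{t_0}&=\mathbb EX_{t_0},\\ d\tilde X&=(A+E-\mathcal BP)\tilde X\,dt+\sigma\, dW,&\tilde X_{t_0}&=X_{t_0}-\mathbb EX_{t_0}.\end{aligned}$$
The process $\tilde X$ is centred and independent of $W^0$. By Lemma 4(2), $P\tilde X$ has source $E^*P\tilde X+Q\tilde X$, and $\bar p=KY+\psi$ has source $E^*\bar p+JY+\eta$. So $X=\tilde X+Y$ and $p=P\tilde X+\bar p=V^0_x(t,X,Y)$ solve (8).

*Uniqueness.* Let $(\delta X,\delta p)$ be the difference of two solutions. For an $\mathcal F_t$-measurable variable, conditioning on $\mathcal F_T^0$ is the same as conditioning on $\mathcal F_t^0$. Hence the conditional means of $(\delta X,\delta p)$ solve the problem of Lemma 5 with $\xi=0$. This gives $\delta Y=0$. Lemma 5 for the triple $(0,Q,Q_T)$ then gives $\delta X=\delta p=0$.

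*The system of [GR].* Its unknowns are $(P,Y,r,Z^r,s,Z^s)$, and $u=\frac12\langle Px,x\rangle+\langle r,x\rangle+s$. The source of $Y$ is $\mathfrak b(Y,Y,PY+r)$. The pair $(r,Z^r)$ solves the backward equation with terminal value $S_TY_T+\eta_T$ and source
$$(E^*-P\mathcal B)r+(PD+S)Y-PB\theta+\eta .$$
By Lemma 4(2), this says that $PY+r$ has source $E^*(PY+r)+JY+\eta$ and terminal value $GY_T+\eta_T$. The construction above gives the solution $r=\Upsilon Y+\psi$, $Z^r=\Upsilon\sigma_0$. Lemma 5, applied to a difference, shows that $(Y,r)$ is unique.

A mild backward equation with prescribed square-integrable source and terminal value has a unique solution pair [HP, Lemma 2.1]. This determines $Z^r$. It also determines $(s,Z^s)$, whose terminal value is $g_0(Y_T)$ and whose source is
$$\tfrac12\operatorname{tr}((\sigma\sigma^*+\sigma_0\sigma_0^*)P)+\operatorname{tr}((Z^r)^*\sigma_0)+\mathfrak h(0,Y,r).$$
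These data are square integrable because $Y$ is Gaussian. Lemma 4(3), applied to $\mu$, gives $s_t=\mu(t,Y_t)$. Therefore $u(t,x)=V^0(t,x,Y_t)$.

### The Nash equation

The map $\mathcal R_\varepsilon$ is affine in $\varepsilon$. It is bounded and Lipschitz in $V$ on bounded sets, uniformly in $t$ and $\varepsilon$.

Consider the set where $\sup_t\|V(t)-V^0(t)\|\le1$, with the norm $\sup_te^{-\lambda(T-t)}\|V(t)\|$. For large $\lambda$, the right side of (2) is $\frac12$-Lipschitz on this set, and it moves $V^0$ by at most $c\varepsilon$. If $2c\varepsilon e^{\lambda T}\le1$, it is therefore a contraction of the ball of radius $2c\varepsilon$ about $V^0$. This gives $V^\varepsilon$ and the estimate in part 3. Uniqueness follows from Gronwall's lemma.

### Verification

Let all players except $i$ use the stated feedback, and let player $i$ use any square-integrable progressive control $\alpha$. Write $x$ for her state and $y$ for the average of the other states. For $j\ne i$, let $y_j$ be the average of the states other than $x_j$. The average of $(x_j,y_j)$ over $j\neq i$ is $(y,y_\varepsilon)$.

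The feedback drifts are affine. So the process $Y$ seen by player $i$ has source $\mathfrak b(y,y_\varepsilon,V^\varepsilon_x(y,y_\varepsilon))$, and the noise of $(X,Y)$ has covariance $\Sigma_\varepsilon$. Lemma 4(3) and (1) give
$$\mathbb E_t\Big[\int_t^TL\,ds+g\Big]=V^\varepsilon(t,X_t,Y_t)+\tfrac12\mathbb E_t\int_t^T\big|R^{1/2}\big(\alpha-\hat\alpha(X,Y,V_x^\varepsilon)\big)\big|^2ds .$$
This proves the Nash property. With $\varepsilon=0$ and $Y$ the equilibrium mean, the same identity identifies the value function. Parts 2 and 3 follow.

For part 4, write $X^j=Y+\tilde X^j$, where the $\tilde X^j$ are i.i.d. and centred. The difference $\delta^i=X^{i,N}-X^i$ starts at $0$ and has no noise term. Its source is bounded by
$$c\Big(|\delta^i|+\varepsilon\sum_{j\ne i}|\delta^j|+\Big|\varepsilon\sum_{j\ne i}\tilde X^j\Big|+\varepsilon(1+|X^i|+|Y|)\Big).$$
The last two terms have second moment at most $c\varepsilon(1+\mathbb E|X^i_{t_0}|^2)$. Exchangeability and Gronwall's lemma finish the proof. ∎

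## 5. Necessity: proof of Theorem 1

Theorem 2 shows that (a) implies (b), (c) and (d).

Call a deterministic solution of (4) on $[t_0,T]$ a **null solution** if $x(t_0)=0$, $p(T)=Gx(T)$ and $x\not\equiv0$.

**Lemma 7.** If a null solution exists for some $C$, then the properties in (b)–(d) fail for that $C$. Every initial state at time $t_0$ has either no equilibrium or infinitely many.

*Proof.* By Lemma 5, (3) has no solution on $[t_0,T]$, so (b) fails. If $(X,Y,\tilde p)$ solves (8), then so does $(X+\lambda x,Y+\lambda x,\tilde p+\lambda p)$ for every real $\lambda$. This proves the claim about equilibria.

Finally, uniformly bounded solutions of (2) satisfy $\sup_t\|V^\varepsilon-V^{\varepsilon'}\|\le c|\varepsilon-\varepsilon'|$ by Gronwall's lemma. They would converge to a solution of the master equation, so (d) fails. ∎

We must construct a null solution when (M) fails. The idea is that, once $C$ is free, (5) is essentially the only constraint on a trajectory.

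### Paths and arcs

A **path** on $[a,b]$ is a deterministic pair satisfying $x'=Ax+f$ and $-p'=A^*p+h$ for some bounded measurable $f,h$. Constants in $\operatorname{dom}A\times\operatorname{dom}A^*$ are paths. Paths can be added and concatenated, and either component can be multiplied by a Lipschitz scalar function. Along a path, the *pairing* $\langle x,p\rangle$ is Lipschitz.

We use the following approximation property.

**(A)** Every continuous $(x,p):[a,b]\to H^2$ with $x(b)\in\operatorname{dom}A$ and $p(a)\in\operatorname{dom}A^*$ is a uniform limit of paths with the same endpoints.

To see this, let $\chi_0,\dots,\chi_n$ be the hat functions of a fine partition $a=s_0<\dots<s_n=b$. Approximate $x$ by
$$\chi_0(t)e^{(t-a)A}x(a)+\sum_{i\ge1}\chi_i(t)x_i,$$
where $x_i\in\operatorname{dom}A$ is close to $x(s_i)$ and $x_n=x(b)$. Treat $p$ in the same way, with time reversed.

An **arc** is a path that solves (4) for some bounded measurable $C$ with $\operatorname{rank}C(t)\le2$. Arcs can be concatenated and multiplied by constants.

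**Lemma 8.** A path that satisfies (5) almost everywhere, and on which neither $x$ nor $p$ vanishes, is an arc.

*Proof.* We need $Cx=\tilde f$ and $C^*p=\tilde h$, where
$$\tilde f=f-(D-BL_1)x+\mathcal Bp,\qquad \tilde h=h+(BL_1)^*p-Jx .$$
By Lemma 4(1), equation (5) says that $\langle\tilde f,p\rangle=\langle x,\tilde h\rangle$. Both requirements are therefore met by
$$Cw=\frac{\langle x,w\rangle}{|x|^2}\tilde f+\Big\langle\tilde h,\;w-\frac{\langle x,w\rangle}{|x|^2}x\Big\rangle\frac p{|p|^2}.\qquad∎$$

**Lemma 9.** Let $a<b$. Suppose $z_a=(x_a,p_a)$ and $z_b=(x_b,p_b)$ have nonzero pairings of the same sign, with $p_a\in\operatorname{dom}A^*$ and $x_b\in\operatorname{dom}A$. Then some arc on $[a,b]$ joins $z_a$ to a nonzero multiple of $z_b$.

*Proof.* The pairing is a quadratic form on $H^2$. After replacing $z_b$ by $-z_b$ if necessary, it has no zero on the segment $[z_a,z_b]$. By (A), there is a path $\hat z$ from $z_a$ to $z_b$ whose pairing $\hat\varphi$ never vanishes. Put
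$$\rho(t)=\exp\Big(-\int_a^t\frac{\hat\varphi'+m_s(\hat z)}{2\hat\varphi}\,ds\Big).$$
Then $\rho\hat z$ satisfies (5), and Lemma 8 applies. ∎

### The construction

Assume that (M) fails, so in particular $t_-<t_+$. Call an arc on $[b,T]$ **terminal** if $p(T)=Gx(T)$ and $x(b)\in\operatorname{dom}A$. We allow $b=T$.

*Step 1. It suffices to find a terminal arc with $b>t_-$ and negative pairing at $b$.*

Choose any $t_0<b$ with $\mathcal B(t_0)\ne0$, and choose $v\in\operatorname{dom}A^*$ with $\langle\mathcal B(t_0)v,v\rangle>0$. For small $\delta$, a contraction argument solves (4) on $[t_0,t_0+\delta]$ with $C=0$, $x(t_0)=0$ and $p(t_0+\delta)=v$. As $\delta\to0$, this solution tends uniformly to $(0,v)$. By (5), its pairing at $t_0+\delta$ is
$$-\delta\big(\langle\mathcal B(t_0)v,v\rangle+o(1)\big)<0 .$$
Lemma 9 joins it to a multiple of the terminal arc. The concatenation is a null solution.

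If $\langle Gu,u\rangle<0$ for some $u$, we can take $u\in\operatorname{dom}A$. Step 1 then applies with $b=T$ and the point $(u,Gu)$.

In the remaining case there are $t_1\in(t_-,t_+)$ and $u\perp v$ with $m_{t_1}(u,v)<0$. Necessarily $u\ne0$.

*Step 2. There is $t_2\in(t_1,T]$ such that (3), with $C=0$, has a solution on $[t_2,T]$ with $G_2:=K(t_2)\ne0$.*

If $G\neq0$, take $t_2=T$. Otherwise the zero solution on $[t_+,T]$ extends slightly to the left. It cannot vanish on a left neighbourhood of $t_+$, because $J$ does not. This gives $t_2$.

By Lemma 5, for each $\xi\in\operatorname{dom}A$ the point $(\xi,G_2\xi)$ starts a terminal arc at time $t_2$.

When $\dim H\ge2$, we perturb $(u,v)$, keeping $u\perp v$ and $m_{t_1}(u,v)<0$, so that
$$u\in\operatorname{dom}A,\qquad G_2u\ne0,\qquad 0\ne v\in\operatorname{dom}A^* .$$
To do so, first move $u$, then project $v$ onto $u^\perp$, and finally use the density of $\operatorname{dom}A^*\cap u^\perp$ in $u^\perp$. Fix $w\in\operatorname{dom}A^*$ with $\langle u,w\rangle=1$.

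*Step 3. Some terminal arc starts at a time $t_3>t_1$ with nonzero pairing.*

If $\langle u,G_2u\rangle\ne0$, take $t_3=t_2$. This always happens when $\dim H=1$.

Otherwise $G_2u\in u^\perp\setminus\{0\}$. The polynomial $\lambda\mapsto m_{t_1}(u,\lambda v)$ is not zero. So we can choose $\lambda\neq0$ with $m_{t_1}(u,\lambda v)\ne0$ and $\lambda\langle v,G_2u\rangle\ge0$. The segment from $\lambda v$ to $G_2u$ lies in $u^\perp\setminus\{0\}$.

Approximate this segment on $[t_1,t_2]$ by the second component $\hat p$ of a path, as in (A), and subtract $\langle u,\hat p\rangle w$. We obtain a path $(u,\hat p)$ with
$$\hat p(t_1)=\lambda v,\qquad\hat p(t_2)=G_2u,\qquad\hat p(t)\in u^\perp\setminus\{0\}.$$
Now solve the scalar equation
$$\zeta'=-m_t(u,\hat p+\zeta w),\qquad\zeta(t_2)=0$$
backwards in time. Since $m_t(u,\hat p(t))\neq0$ near $t_1$, the maximal solution is nonzero at some $t_3\in(t_1,t_2)$. The path $(u,\hat p+\zeta w)$ has pairing $\zeta$, and it is an arc on $[t_3,t_2]$ by Lemma 8. Continue it to $T$ by Step 2.

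*Step 4. Crossing from negative to positive pairing.*

If the pairing at $t_3$ is negative, Step 1 applies. Suppose it is positive.

If $\dim H\geq2$, solve $\zeta'=-m_t(u,v+\zeta w)$ with $\zeta(t_1)=0$. By Lemma 8, $(u,v+\zeta w)$ is an arc near $t_1$. If $\dim H=1$, take instead the solution of (4) with $C=0$ that passes through $(u,v)$ at time $t_1$.

In both cases the pairing vanishes at $t_1$ and has positive derivative there. So for small $\delta$ we have an arc on $[t_1-\delta,t_1+\delta]\subset(t_-,t_3)$, with values in $\operatorname{dom}A\times\operatorname{dom}A^*$, whose pairing starts negative and ends positive. Lemma 9 joins it to a multiple of the arc from Step 3. Step 1 now applies with $b=t_1-\delta$.

Lemma 7 completes the proof of Theorem 1. ∎

**Remark.** The construction used only $(\mathcal B,D,J,G)$. Applied to the triple $(0,Q,Q_T)$, it shows that when $\mathcal B(0)\ne0$, the standing assumption $Q,Q_T\ge0$ is also necessary for (b).

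## 6. Constant drifts: proof of Theorem 3

### 6.1 A matrix lemma

In this subsection $\mathcal B,D,J,G,\hat A$ are real $n\times n$ matrices. Put
$$\mathcal M(\hat A)=\begin{pmatrix}-\hat A-D&\mathcal B\\J&\hat A^{\mathsf T}\end{pmatrix},\qquad\pi=(I\ \ 0),\qquad\gamma=\begin{pmatrix}I\\G\end{pmatrix},\qquad\Delta(\tau)=\det\big(\pi e^{\tau\mathcal M}\gamma\big).$$
The matrix $\mathcal M$ generates (4), with drift $\hat A$, in reversed time. Note that $\Delta(0)=1$.

**Lemma 10.** Assume one of the following.

- (i) $n=1$, $\mathcal B>0$ and $G<0$.
- (ii) $n=2$, $(J,G)\ne(0,0)$, and the entries $b=\mathcal B_{22}$, $d=D_{21}$, $j=J_{11}$ satisfy $b>0$ and $d^2>4bj$.

Then for every $T>0$ there are $\hat A$ and $\tau_*\in(0,T)$ with $\Delta(\tau_*)<0$.

*Proof.* (i) Write $(x,p)=e^{\tau\mathcal M}\gamma$ and $y=-p/x$. Then $y(0)=|G|$ and $y'=-J+(2\hat A+D)y+\mathcal By^2$. For large $\hat A$, we have $y'\ge\hat Ay+\mathcal By^2$ whenever $y\ge|G|$. So $y$ blows up no later than
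$$\int_{|G|}^\infty\frac{dy}{\hat Ay+\mathcal By^2},$$
which tends to $0$ as $\hat A\to\infty$. At the blow-up time $\Delta=x=0$ and $x'=\mathcal Bp\ne0$. Hence $\Delta$ changes sign.

(ii) We make the dominant exponential term of $\Delta$ oscillate.

*Step 1: a generic property.* There is a nonzero polynomial $\Theta$ such that $\Theta(\hat A)\ne0$ implies:

**(G)** Neither $\ker\pi$ nor $\operatorname{ran}\gamma$ contains a real right eigenvector of $\mathcal M$, and neither is annihilated by a real left eigenvector.

To prove this, put $Z=J+\hat A^{\mathsf T}G+G(\hat A+D)-G\mathcal BG$. An eigenvector violating (G) has one of the forms $(0,v)$, $(v^{\mathsf T},0)$, $(v,Gv)$, $(-v^{\mathsf T}G,v^{\mathsf T})$. In these four cases $v$ is an eigenvector of $\Phi$ lying in $\ker\Psi$, where $(\Phi,\Psi)$ is, respectively,
$$(\hat A^{\mathsf T},\mathcal B),\qquad((\hat A+D)^{\mathsf T},\mathcal B^{\mathsf T}),\qquad(\hat A+D-\mathcal BG,\,Z),\qquad(\hat A-\mathcal B^{\mathsf T}G^{\mathsf T},\,Z^{\mathsf T}).$$
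By the Cayley–Hamilton theorem, no complex eigenvector of $\Phi$ lies in $\ker\Psi$ exactly when $\binom{\Psi}{\Psi\Phi}$ has rank two. This is the Hautus test. Let $\Theta$ be the product of the Gram determinants of these four matrices. It suffices to show that each factor is nonzero for some $\hat A$.

Let $O=\begin{pmatrix}1&-1\\1&1\end{pmatrix}$. Its eigenvalues are $1\pm i$. A nonzero real matrix cannot annihilate an eigenvector of $O$, since it would also annihilate the conjugate eigenvector. Choosing $\hat A$ so that $\Phi=O$ settles the first two pairs. It also settles the last two when $G=0$, because then $Z=J\ne0$.

If $G\ne0$, take $\hat A=kO$ and let $k\to\infty$. The third pair, divided by $k$, tends to $(O,\,O^{\mathsf T}G+GO)$. If $Ov=\lambda v$ with $v\neq0$, then
$$(O^{\mathsf T}G+GO)v=(O^{\mathsf T}+\lambda)Gv\ne0 .$$
The rank condition is open, so it holds for large $k$. The fourth pair is the same, with $G^{\mathsf T}$ in place of $G$.

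*Step 2: the spectrum.* For $h\neq0$, put
$$\hat A(h)=\begin{pmatrix}0&h^{-2}\\-d/2&0\end{pmatrix}+h\hat A_1,$$
where $\hat A_1$ is chosen so that $\Theta(\hat A(1))\ne0$. Then $\Theta(\hat A(h))$ is a nonzero rational function of $h$. So (G) holds for all small $h>0$.

Let $S_h=\operatorname{diag}(1,h,h,1)$. The matrix $hS_h^{-1}\mathcal M(\hat A(h))S_h$ is polynomial in $h$, and its value at $h=0$ is
$$\begin{pmatrix}0&-1&0&0\\-d/2&0&0&b\\j&0&0&-d/2\\0&0&1&0\end{pmatrix}.$$
The characteristic polynomial of this value is $\nu^4-\omega^4$, where $\omega=(d^2/4-bj)^{1/4}>0$.

Thus $\mathcal M(\hat A(h))$ has simple eigenvalues $\nu_k(h)/h$, where $\nu_1,\dots,\nu_4$ are analytic at $0$ with values $\omega,i\omega,-i\omega,-\omega$. Dual bases $r_k,\ell_k$ of right and left eigenvectors can be chosen meromorphic at $h=0$. For real $h$, we take those with indices $1,4$ real and those with indices $2,3$ conjugate. The Cauchy–Binet formula gives
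$$\Delta(hs)=\sum_{k<l}c_{kl}\,e^{(\nu_k+\nu_l)s},\qquad c_{kl}=\det(\pi r_k,\pi r_l)\,\det\binom{\ell_k\gamma}{\ell_l\gamma}.$$
The $c_{kl}$ are meromorphic at $0$, and $c_{13}=\overline{c_{12}}$ for real $h$.

*Step 3: $c_{12}\ne0$ for small $h>0$.* By (G), $\pi r_1\ne0$. If $\pi r_2=a\pi r_1$, then $r_2-ar_1$ and $r_3-\bar ar_1$ span the complexification of $\ker\pi$. Then $\ell_4$ annihilates $\ker\pi$, contrary to (G).

Similarly, $\ell_1\gamma\ne0$. If $\ell_2\gamma=a\ell_1\gamma$, then the complexification of $\operatorname{ran}\gamma$ is the common kernel of $\ell_2-a\ell_1$ and $\ell_3-\bar a\ell_1$. It then contains $r_4$, contrary to (G).

*Step 4: the sign change.* By meromorphy, there is an integer $q$ with $|c_{kl}/c_{12}|\le h^{-q}$ for all small $h>0$. Hence, uniformly in $s\ge0$,
$$\frac{e^{-(\nu_1+\operatorname{Re}\nu_2)s}}{2|c_{12}|}\,\Delta(hs)=\cos\big(s\operatorname{Im}\nu_2+\arg c_{12}\big)+O\big(h^{-q}e^{-\omega s/2}\big).$$
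Since $\operatorname{Im}\nu_2\to\omega$, the right side is negative for some $s=O(\log(1/h))$. For small $h$ we have $\tau_*=hs<T$. ∎

### 6.2 Lifting to $H$

Replacing $A$ by $A-BL_1$, we may assume $E=C$. Since (M) fails, $\mathcal B\ne0$ and $(J,G)\ne(0,0)$.

*Step 1: choosing a compression.* Suppose first that the open set $\{e:\langle Ge,e\rangle<0\}$ is nonempty. It contains a unit vector $e_1$ with $\langle\mathcal Be_1,e_1\rangle>0$. The compressions of the data to $\mathbb Re_1$ satisfy Lemma 10(i).

Otherwise put $v(u,w)=|u|^2w-\langle u,w\rangle u$, which is orthogonal to $u$. The set of $(u,w)$ with $m(u,v(u,w))<0$ is open and nonempty. Because $\dim H\ge2$, neither of the polynomials
$$\langle\mathcal Bv(u,w),v(u,w)\rangle,\qquad\langle Ju,w\rangle^2+\langle Gu,w\rangle^2$$
vanishes identically. Choose a point of the open set where both are nonzero, and put $e_1=u/|u|$, $e_2=v/|v|$. The span of $e_1,e_2$ contains $w$, so the compressions of $J$ and $G$ are not both zero. Also $b>0$ and $j|u|^2-d|u||v|+b|v|^2<0$, which forces $d^2>4bj$. So Lemma 10(ii) applies.

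In either case, fix $\hat A$ and $\tau_*\in(0,T)$ with $\Delta(\tau_*)<0$.

Choose $u_i\in\operatorname{dom}A$ and $v_i\in\operatorname{dom}A^*$ close to $e_i$, with $\langle u_i,v_k\rangle=\delta_{ik}$. This is done by taking approximations and correcting the $v_i$ by the inverse of the matrix $(\langle u_i,v_k\rangle)$. Let $U,\tilde U:\mathbb R^n\to H$ have columns $u_i$ and $v_i$ respectively. From now on, define $\Delta$ using the matrices
$$\tilde U^*\mathcal B\tilde U,\qquad\tilde U^*DU,\qquad U^*JU,\qquad U^*GU .$$
By continuity we still have $\Delta(\tau_*)<0$. Fix $\tau_0\in(0,\tau_*)$ with $\Delta(\tau_0)>0$.

*Step 2: damping the other directions.* Let $\Pi=I-U\tilde U^*$, which is a projection. The operator $A_0=\Pi A\Pi$ on $\operatorname{dom}A$ differs from $A$ by a bounded operator with range in $\operatorname{span}\{u_i,Au_i\}$. So $A_0$ is a generator, and it commutes with $\Pi$. Define $C$ by
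$$A+C=U\hat A\tilde U^*+A_0-\kappa\Pi .$$
Then $C+\kappa I$ has range in the same span, so its rank is at most $4$. Moreover,
$$e^{t(A+C)}=Ue^{t\hat A}\tilde U^*+\mathcal S_\kappa(t),\qquad\mathcal S_\kappa(t)=e^{-\kappa t}e^{tA_0}\Pi .$$

For $\tau\in[\tau_0,\tau_*]$ and $a\in\mathbb R^n$, write $x=U\xi+x^\circ$ and $p=\tilde Uq+p^\circ$. Consider on $[0,\tau]$ the system
$$\begin{aligned}\xi'&=\hat A\xi+\tilde U^*(Dx-\mathcal Bp),&\xi(\tau)&=a,\\-q'&=\hat A^{\mathsf T}q+U^*Jx,&q(\tau)&=U^*Gx(\tau),\end{aligned}\tag{9}$$
$$\begin{aligned}x^\circ(t)&=\int_0^t\mathcal S_\kappa(t-s)(Dx-\mathcal Bp)\,ds,\\p^\circ(t)&=\mathcal S_\kappa(\tau-t)^*Gx(\tau)+\int_t^\tau\mathcal S_\kappa(s-t)^*Jx\,ds .\end{aligned}\tag{10}$$
A solution of (9)–(10) solves (4), with $p(\tau)=Gx(\tau)$ and $x(0)=U\xi(0)$.

Given $(x^\circ,p^\circ)\in C([0,\tau];H)\times L^2(0,\tau;H)$, system (9) is a finite-dimensional linear terminal value problem. Its solution is bounded by $c(|a|+\|x^\circ\|_\infty+\|p^\circ\|_2)$. For $\kappa\geq1$, the right side of (10) has norm at most $c\kappa^{-1/2}(\|x\|_\infty+\|p\|_2)$ in $C\times L^2$. These constants do not depend on $\kappa$ or $\tau$.

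For large $\kappa$, the contraction principle therefore gives a unique solution, with
$$\|x^\circ\|_\infty+\|p^\circ\|_2\le c\kappa^{-1/2}|a| .$$

*Step 3: the null solution.* Let $\mathcal X_\kappa(\tau)$ be the linear map $a\mapsto\xi(0)$. It is continuous in $\tau$: after rescaling time to $[0,1]$, the fixed point map is a uniform contraction that depends continuously on $\tau$ at each point. Comparing (9) with the case $x^\circ=p^\circ=0$ gives
$$\det\mathcal X_\kappa(\tau)=\Delta(\tau)+O(\kappa^{-1/2}).$$
For large $\kappa$, this determinant is positive at $\tau_0$ and negative at $\tau_*$. So it vanishes at some $\tau<T$. A nonzero $a$ in the kernel gives $x(0)=0$ and $\tilde U^*x(\tau)=a\ne0$. Translating to $[T-\tau,T]$ gives a null solution, and Lemma 7 applies.

Taking the original generator to be $0$ gives a counterexample with the bounded generator $\Lambda-\kappa I$. For constant data, (M) is exactly the three-way alternative stated after Theorem 3. Together with Theorem 2, this proves the classification. ∎
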